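\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ZZ}{\mathsf{Z}}
\newcommand{\T}{\mathsf{T}}
\renewcommand{\vec}{\mathbf}
\DeclareMathOperator{\vol}{Vol}
\DeclareMathOperator{\dv}{div}

\newtheorem{thmintro}{Theorem}
\renewcommand{\thethmintro}{\Alph{thmintro}}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{example}[lemma]{Example}

\begin{document}

\title[Weighted factorization lengths: a short proof]{Weighted factorization lengths on numerical semigroups: a short proof of the explicit B-spline asymptotics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Garcia and Udell proved, with an explicit error term, that weighted factorization lengths on a numerical semigroup are asymptotically distributed according to a Curry--Schoenberg B-spline. We give a short, self-contained proof. The error is controlled by one induction, in the manner of Davenport, that counts the solutions of a linear congruence in a convex set. The argument lowers the constant and also yields their two companion theorems.
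\end{abstract}

\maketitle

\section{Introduction}

The nonnegative integer combinations of positive integers $n_1,\ldots,n_k$ with greatest common divisor $1$ form a \emph{numerical semigroup} $S=\langle n_1,\ldots,n_k\rangle$. The vector $\vec n=(n_1,\ldots,n_k)$ of \emph{generators} is part of the data, and its entries may be repeated, redundant, or out of order. The \emph{factorizations} of $n$ are the elements of
\[
\ZZ_S(n)=\{\vec x\in\Z_{\geq0}^k:\vec n\cdot\vec x=n\}.
\]
A weight vector $\vec m\in\R^k$ assigns to each of them the \emph{weighted length} $\vec m\cdot\vec x$.

The limiting distribution of ordinary lengths, for which $\vec m=\vec 1=(1,\ldots,1)$, was found for three generators in \cite{I}. The general case was settled in \cite{II} by Fourier methods, without a rate of convergence. Weighted lengths on three generators were treated geometrically in \cite{IV}. Garcia and Udell \cite{GU} then handled all $k$ and $\vec m$ with an explicit error term. Their theorem has since been applied to AF algebras \cite{AF}, and we know of no other proof of it.

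The proof in \cite{GU} works with the Euclidean geometry of the hyperplane $\vec n\cdot\vec x=n$. It combines Widmer's parametrization of convex boundaries and his lattice-point theorem \cite{Widmer} with Jung's theorem and the duality theorem for determinants of orthogonal lattices. The main term comes from an orthogonal change of variables and a formula from multivariate spline theory.

None of these tools is needed if one simply deletes the last coordinate. The equation $\vec n\cdot\vec x=n$ becomes a congruence modulo $n_k$, whose solutions on each line parallel to a coordinate axis form an arithmetic progression. Counting a progression in an interval costs an error of at most $1$, whatever its common difference. This gives a bound independent of the generators.

Both of our lemmas have classical roots. The induction in Lemma~\ref{Lemma:Count} is Davenport's \cite{Davenport}. Its closest antecedent is Bhargava's observation that Davenport's estimate survives triangular unipotent changes of variables \cite[Sec.~2.3]{Bhargava}, of which our lemma is an explicit convex version. See also \cite[Sec.~3]{AIS}, where Davenport's theorem is applied on a hyperplane. Lemma~\ref{Lemma:Spline} is due to Curry and Schoenberg \cite{CS}, and we prove it by the method of de Boor and H\"ollig \cite{dBH}. Our contribution is to show that these two short arguments suffice.

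\medskip\noindent\textbf{Main results.}
When $\vec m$ and $\vec n$ are linearly independent, we abbreviate
\[
M(t)=M\Big(t;\frac{m_1}{n_1},\ldots,\frac{m_k}{n_k}\Big)
\qquad\text{and}\qquad
\kappa=\frac{1}{(k-1)!\,n_1\cdots n_k},
\]
in which $M$ is the B-spline of Subsection~\ref{Subsection:Spline}. Throughout, $n$ is a positive integer. Our error terms involve $R_d(n)=(n+1)^d-n^d$. The binomial theorem gives
\begin{equation}\label{eq:R}
R_d(n)\leq(2^d-1)n^{d-1}\leq 8^{d-1}n^{d-1}\qquad(d\geq1).
\end{equation}

\begin{thmintro}
Suppose that $\gcd(n_1,\ldots,n_k)=1$ and that $\vec m\in\R^k$ and $\vec n\in\Z_{>0}^k$ are linearly independent. For $n\geq1$ and $-\infty\leq\alpha\leq\beta\leq\infty$,
\[
\bigg|\,\big|\{\vec x\in\ZZ_S(n):\vec m\cdot\vec x/n\in[\alpha,\beta]\}\big|-\kappa n^{k-1}\int_\alpha^\beta M(t)\,dt\,\bigg|\leq R_{k-1}(n).
\]
Moreover, every bounded continuous $f:\R\to\R$ satisfies
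\[
\lim_{n\to\infty}\frac1{|\ZZ_S(n)|}\sum_{\vec x\in\ZZ_S(n)}f\Big(\frac{\vec m\cdot\vec x}{n}\Big)=\int_\R f(t)M(t)\,dt.
\]
\end{thmintro}

This is \cite[Thm.~A]{GU}, except that the bound there is $n^{k-2}E_1(k)$ with
\[
E_1(k)=8^{k-2}(k-1)^{(3k^2-k-7)/2}.
\]
Since $k\geq2$, \eqref{eq:R} shows that our bound is never larger.

The second result compares the vector partition function $t_A$ with the truncated power $T_A$. Both are defined in Subsection~\ref{Subsection:Truncated}.

\begin{thmintro}
Let $A$ be an $s\times k$ integer matrix of rank $s<k$ whose last row has positive entries, and let $c=[\Z^s:A\Z^k]$. If $\vec b\in A\Z^k$ has last entry $n\geq1$, then
\[
|t_A(\vec b)-c\,T_A(\vec b)|\leq R_{k-s}(n).
\]
\end{thmintro}

By \eqref{eq:R}, the case $s=2$, $c=1$ implies \cite[Thm.~B]{GU}, whose bound is $n^{k-3}E_2(k)$ with $E_2(k)=8^{k-3}(k-2)^{(3k^2-7k-3)/2}$. Extensions to $c>1$ and to $s>2$ were proposed in \cite[Sec.~7]{GU}. The relationship between $t_A$ and $T_A$ is itself an old subject; see \cite{DM,DCP}.

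The third result gives a rate of convergence for averages.

\begin{thmintro}
Let $k\geq3$, $\vec m\in\Z^k$, and $\vec n\in\Z_{>0}^k$, and suppose that $A=[\vec m\ \vec n]^\T$ satisfies $A\Z^k=\Z^2$. Let $f$ be continuous on a compact interval $[\alpha,\beta]$ and put $h(t)=f(t)T_A(t,1)$. If $|f|\leq C_1$, $|h|\leq C_2$, and $h$ has Lipschitz constant $C_3$ on $[\alpha,\beta]$, then for $n\geq1$,
\begin{multline*}
\bigg|\sum_{\substack{\vec x\in\ZZ_S(n)\\ \vec m\cdot\vec x/n\in[\alpha,\beta]}}f\Big(\frac{\vec m\cdot\vec x}n\Big)-\kappa n^{k-1}\int_\alpha^\beta f(t)M(t)\,dt\bigg|\\
\leq C_1\big((\beta-\alpha)n+1\big)R_{k-2}(n)+\big(C_2+(\beta-\alpha)C_3\big)n^{k-2}.
\end{multline*}
\end{thmintro}

Enlarging $R_{k-2}(n)$ to $n^{k-3}E_2(k)$ and $C_2$ to $2C_2$ gives exactly the bound in \cite[Thm.~C]{GU}.

\medskip\noindent\textbf{Organization.}
Section~\ref{Section:Prelim} fixes definitions and proves the two lemmas. Theorems~\ref{Theorem:A}, \ref{Theorem:B}, and \ref{Theorem:C} are restated and proved in Sections~\ref{Section:A}, \ref{Section:B}, and \ref{Section:C}. Section~\ref{Section:Examples} gives examples, including a refinement of the constants, and Section~\ref{Section:Further} mentions two further directions.

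\section{Preliminaries}\label{Section:Prelim}

Subsection~\ref{Subsection:Spline} supplies the main term in Theorem~\ref{Theorem:A}, and Subsection~\ref{Subsection:Count} supplies the error term. Subsection~\ref{Subsection:Truncated} is needed only for Theorems~\ref{Theorem:B} and \ref{Theorem:C}.

\subsection{B-splines}\label{Subsection:Spline}
As in \cite{GU}, we define B-splines by de Boor's recursion \cite{deBoor}. Let $a_1\leq\cdots\leq a_k$ be real \emph{knots} with $a_1<a_k$, and put $\lambda(t)=(t-a_1)/(a_k-a_1)$. For $k=2$, the function $M(t;a_1,a_2)$ equals $1/(a_2-a_1)$ on $[a_1,a_2)$ and $0$ elsewhere. For $k\geq3$,
\begin{equation}\label{eq:Recursion}
M(t;a_1,\ldots,a_k)=\frac{k-1}{k-2}\Big(\lambda(t)M(t;a_1,\ldots,a_{k-1})+(1-\lambda(t))M(t;a_2,\ldots,a_k)\Big),
\end{equation}
in which a term whose knots all coincide is read as $0$. Unordered knots are sorted first. By induction, $M$ is bounded, nonnegative, and zero outside $[a_1,a_k]$.

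Give the simplex $\Delta_k=\{\vec y\in\R_{\geq0}^k:\vec1\cdot\vec y=1\}$ the measure $d\vec y=dy_1\cdots dy_{k-1}$, which has total mass $1/(k-1)!$. Any other $k-1$ of the coordinates give the same measure. Each facet $y_i=0$ is regarded as a copy of $\Delta_{k-1}$.

\begin{lemma}[Curry--Schoenberg]\label{Lemma:Spline}
If the entries of $\vec a\in\R^k$ are not all equal and $f$ is a bounded Borel function, then
\[
(k-1)!\int_{\Delta_k}f(\vec a\cdot\vec y)\,d\vec y=\int_\R f(t)M(t;a_1,\ldots,a_k)\,dt.
\]
\end{lemma}

\begin{proof}
Assume by symmetry that $a_1\leq\cdots\leq a_k$. Each side integrates $f$ against a finite measure on $[a_1,a_k]$, so it suffices to treat polynomials $f$. We induct on $k$. The case $k=2$ is a linear substitution.

Let $k\geq3$. On $\Delta_k$, write $t=\vec a\cdot\vec y$ and set
\[
\vec W=\vec y-(1-\lambda(t))\vec e_1-\lambda(t)\vec e_k,\qquad \vec V=f(t)\vec W,
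\]
in which $\vec e_i$ is the $i$th standard basis vector. Then $\vec1\cdot\vec W=\vec a\cdot\vec W=0$, so $\vec W$ is tangent to the level sets of $t$. In the coordinates $y_1,\ldots,y_{k-1}$, we have $\dv\vec W=k-1+\partial\lambda(t)/\partial y_1=k-2$. Hence $\dv\vec V=(k-2)f(t)$.

For $i<k$, integration in $y_i$ gives $\int_{\Delta_k}\partial_iV_i=\int_{y_k=0}V_i-\int_{y_i=0}V_i$. Sum over $i<k$ and use $\vec1\cdot\vec V=0$ to obtain
\[
(k-2)\int_{\Delta_k}f(t)\,d\vec y=-\sum_{i=1}^k\int_{y_i=0}V_i\,d\vec y
=\int_{y_k=0}\lambda(t)f(t)\,d\vec y+\int_{y_1=0}(1-\lambda(t))f(t)\,d\vec y.
\]
Apply the induction hypothesis to the last two integrals. If the knots of either facet all coincide, its integrand vanishes, which matches our convention. The result now follows from \eqref{eq:Recursion}.
\end{proof}

Taking $f=1$ shows that $M$ is a probability density.

\subsection{Truncated powers and partition functions}\label{Subsection:Truncated}
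Let $A$ be as in Theorem~\ref{Theorem:B}, let $d=k-s$, and let $\Pi_A(\vec b)=\{\vec x\in\R_{\geq0}^k:A\vec x=\vec b\}$. The \emph{vector partition function} and the \emph{multivariate truncated power} \cite[Ch.~7]{DCP} are
\[
t_A(\vec b)=|\Pi_A(\vec b)\cap\Z^k|\qquad\text{and}\qquad T_A(\vec b)=\frac{\vol_d\Pi_A(\vec b)}{\sqrt{\det(AA^\T)}}.
\]
Order the columns so that $A=[C\ D]$ with $D$ square and invertible. Let $K(\vec b)\subset\R^d$ be the projection of $\Pi_A(\vec b)$ onto the first $d$ coordinates. The inverse map is $\vec u\mapsto(\vec u,D^{-1}(\vec b-C\vec u))$. With $X=D^{-1}C$, it multiplies volumes by
\[
\sqrt{\det(I+X^\T X)}=\sqrt{\det(I+XX^\T)}=\frac{\sqrt{\det(AA^\T)}}{|\det D|}.
\]
Therefore,
\begin{equation}\label{eq:T}
T_A(\vec b)=\frac{\vol_dK(\vec b)}{|\det D|}.
\end{equation}

\subsection{Counting solutions of a congruence}\label{Subsection:Count}
The convex set in the next lemma may be empty or have volume zero, so degenerate cases need no separate treatment later.

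\begin{lemma}\label{Lemma:Count}
Let $g_1,\ldots,g_d$ generate a finite abelian group $G$, let $g\in G$, and put
\[
\Lambda=\{\vec u\in\Z^d:u_1g_1+\cdots+u_dg_d=g\}.
\]
Then every compact convex set $K\subseteq[0,n]^d$ satisfies
\[
\bigg|\,|K\cap\Lambda|-\frac{\vol_dK}{|G|}\bigg|\leq R_d(n).
\]
\end{lemma}

\begin{proof}
We induct on $d$. If $d=0$, then $G$ is trivial and $\R^0$ is a point of volume $1$, so both sides vanish.

Let $d\geq1$ and let $q$ be the order of $g_d$. The images of $g_1,\ldots,g_{d-1}$ generate $G'=G/\langle g_d\rangle$, and $|G|=q|G'|$. Let $\Lambda'$ be the set of $\vec v\in\Z^{d-1}$ such that $v_1g_1+\cdots+v_{d-1}g_{d-1}=g$ in $G'$. The integers $t$ with $(\vec v,t)\in\Lambda$ form one residue class modulo $q$ if $\vec v\in\Lambda'$, and there are none otherwise.

For $\vec v\in\Lambda'$, let $L(\vec v)$ be the length of the interval $\{t:(\vec v,t)\in K\}$. This interval contains $L(\vec v)/q$ members of the residue class, up to an error of at most $1$. At most $(n+1)^{d-1}$ of the intervals are nonempty, so
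\begin{equation}\label{eq:Lines}
\bigg|\,|K\cap\Lambda|-\frac1q\sum_{\vec v\in\Lambda'}L(\vec v)\bigg|\leq(n+1)^{d-1}.
\end{equation}
Now slice in the other direction. With $K_t=\{\vec v\in\R^{d-1}:(\vec v,t)\in K\}$, we have
\[
\sum_{\vec v\in\Lambda'}L(\vec v)=\int_0^n|K_t\cap\Lambda'|\,dt
\qquad\text{and}\qquad
\vol_dK=\int_0^n\vol_{d-1}K_t\,dt.
\]
The induction hypothesis, applied to each $K_t$, gives
\begin{equation}\label{eq:Slices}
\bigg|\sum_{\vec v\in\Lambda'}L(\vec v)-\frac{\vol_dK}{|G'|}\bigg|\leq nR_{d-1}(n).
\end{equation}
Divide \eqref{eq:Slices} by $q\geq1$ and add \eqref{eq:Lines}. The total error is at most $(n+1)^{d-1}+nR_{d-1}(n)=R_d(n)$.
\end{proof}

\section{Theorem \ref{Theorem:A}: the distribution of weighted lengths}\label{Section:A}

Each of the two lemmas is now applied once.

\begin{thmx}\label{Theorem:A}
Suppose that $\gcd(n_1,\ldots,n_k)=1$ and that $\vec m\in\R^k$ and $\vec n\in\Z_{>0}^k$ are linearly independent. For $n\geq1$ and $-\infty\leq\alpha\leq\beta\leq\infty$,
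\begin{equation}\label{eq:A}
\bigg|\,\big|\{\vec x\in\ZZ_S(n):\vec m\cdot\vec x/n\in[\alpha,\beta]\}\big|-\kappa n^{k-1}\int_\alpha^\beta M(t)\,dt\,\bigg|\leq R_{k-1}(n).
\end{equation}
Moreover, every bounded continuous $f:\R\to\R$ satisfies
\begin{equation}\label{eq:Limit}
\lim_{n\to\infty}\frac1{|\ZZ_S(n)|}\sum_{\vec x\in\ZZ_S(n)}f\Big(\frac{\vec m\cdot\vec x}{n}\Big)=\int_\R f(t)M(t)\,dt.
\end{equation}
\end{thmx}

\begin{proof}
Let $K\subseteq[0,n]^{k-1}$ be obtained by deleting the last coordinate from
\[
\{\vec x\in\R_{\geq0}^k:\vec n\cdot\vec x=n,\ \vec m\cdot\vec x/n\in[\alpha,\beta]\}.
\]
The deleted coordinate is $(n-n_1x_1-\cdots-n_{k-1}x_{k-1})/n_k$. Thus the factorizations counted in \eqref{eq:A} correspond to the integer points of $K$ with
\[
n_1x_1+\cdots+n_{k-1}x_{k-1}\equiv n\pmod{n_k}.
\]
The gcd hypothesis says that $n_1,\ldots,n_{k-1}$ generate $\Z/n_k\Z$. By Lemma~\ref{Lemma:Count}, the count is within $R_{k-1}(n)$ of $(\vol_{k-1}K)/n_k$.

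Put $a_i=m_i/n_i$ and substitute $y_i=n_ix_i/n$. Then $\vec y\in\Delta_k$ and $\vec m\cdot\vec x/n=\vec a\cdot\vec y$. If $\chi$ is the indicator function of $[\alpha,\beta]$, then Lemma~\ref{Lemma:Spline} gives
\[
\frac{\vol_{k-1}K}{n_k}=\frac{n^{k-1}}{n_1\cdots n_k}\int_{\Delta_k}\chi(\vec a\cdot\vec y)\,d\vec y=\kappa n^{k-1}\int_\alpha^\beta M(t)\,dt.
\]
This proves \eqref{eq:A}.

Taking $\alpha=-\infty$ and $\beta=\infty$ shows that $|\ZZ_S(n)|\sim\kappa n^{k-1}$. Dividing \eqref{eq:A} by $|\ZZ_S(n)|$ therefore proves \eqref{eq:Limit} for indicators of closed intervals and points, and hence for step functions. The averages in \eqref{eq:Limit} are all taken over $[\min a_i,\max a_i]$, where a continuous $f$ is a uniform limit of step functions. This proves \eqref{eq:Limit}.
\end{proof}

\section{Theorem \ref{Theorem:B}: partition functions and truncated powers}\label{Section:B}

With $s$ equations, we delete $s$ coordinates.

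\begin{thmx}\label{Theorem:B}
Let $A$ be an $s\times k$ integer matrix of rank $s<k$ whose last row has positive entries, and let $c=[\Z^s:A\Z^k]$. If $\vec b\in A\Z^k$ has last entry $n\geq1$, then
\[
|t_A(\vec b)-c\,T_A(\vec b)|\leq R_{k-s}(n).
\]
\end{thmx}

\begin{proof}
Write $A=[C\ D]$ as in Subsection~\ref{Subsection:Truncated}. The last row of $A$ forces $K(\vec b)\subseteq[0,n]^{k-s}$. The integer points of $\Pi_A(\vec b)$ correspond to the integer points $\vec u\in K(\vec b)$ such that $C\vec u=\vec b$ in the group $G=A\Z^k/D\Z^s$. This group is generated by the columns of $C$ and has order $|\det D|/c$. Apply Lemma~\ref{Lemma:Count} and \eqref{eq:T}.
\end{proof}

\begin{remark}
The conditions $k\geq3$ and $n\geq1$ are implicit in \cite[Thm.~B]{GU}. The constant $E_2(2)$ is undefined. For $n\leq0$, both $t_A$ and $T_A$ vanish, apart from the value $t_A(\vec0)=1$.
\end{remark}

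\section{Theorem \ref{Theorem:C}: a rate of convergence for averages}\label{Section:C}

As in \cite{GU}, we sum Theorem~\ref{Theorem:B} over the possible weighted lengths. One integration by parts handles the resulting Riemann sum.

\begin{thmx}\label{Theorem:C}
Let $k\geq3$, $\vec m\in\Z^k$, and $\vec n\in\Z_{>0}^k$, and suppose that $A=[\vec m\ \vec n]^\T$ satisfies $A\Z^k=\Z^2$. Let $f$ be continuous on a compact interval $[\alpha,\beta]$ and put $h(t)=f(t)T_A(t,1)$. If $|f|\leq C_1$, $|h|\leq C_2$, and $h$ has Lipschitz constant $C_3$ on $[\alpha,\beta]$, then for $n\geq1$,
\begin{multline*}
\bigg|\sum_{\substack{\vec x\in\ZZ_S(n)\\ \vec m\cdot\vec x/n\in[\alpha,\beta]}}f\Big(\frac{\vec m\cdot\vec x}n\Big)-\kappa n^{k-1}\int_\alpha^\beta f(t)M(t)\,dt\bigg|\\
\leq C_1\big((\beta-\alpha)n+1\big)R_{k-2}(n)+\big(C_2+(\beta-\alpha)C_3\big)n^{k-2}.
\end{multline*}
\end{thmx}

\begin{proof}
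Let $\ell$ run over the integers in $[\alpha n,\beta n]$, of which there are at most $(\beta-\alpha)n+1$. The sum in the statement is $\sum_\ell f(\ell/n)t_A(\ell,n)$. Since $T_A(\ell,n)=n^{k-2}T_A(\ell/n,1)$, Theorem~\ref{Theorem:B} shows that it is within $C_1((\beta-\alpha)n+1)R_{k-2}(n)$ of $n^{k-2}\sum_\ell h(\ell/n)$.

For $t\in[\alpha,\beta]$, put $\rho(t)=|\Z\cap[\alpha n,tn]|-n(t-\alpha)$, so that $|\rho|\leq1$. Integration by parts gives
\[
\bigg|\sum_\ell h(\ell/n)-n\int_\alpha^\beta h(t)\,dt\bigg|
=\bigg|h(\beta)\rho(\beta)-\int_\alpha^\beta\rho(t)h'(t)\,dt\bigg|\leq C_2+(\beta-\alpha)C_3.
\]

It remains to identify the integral of $h$. Extend $f$ by zero and order the columns of $A$ as in Subsection~\ref{Subsection:Truncated}. On the hyperplane $\vec n\cdot\vec x=1$, with coordinates $x_1,\ldots,x_{k-1}$, replacing $x_{k-1}$ by $t=\vec m\cdot\vec x$ has Jacobian $|m_{k-1}-m_kn_{k-1}/n_k|=|\det D|/n_k$. Hence \eqref{eq:T}, the substitution $y_i=n_ix_i$, and Lemma~\ref{Lemma:Spline} yield
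\[
\int_\alpha^\beta h(t)\,dt=\frac1{n_k}\int_{\vec x\geq\vec0,\ \vec n\cdot\vec x=1}f(\vec m\cdot\vec x)\,dx_1\cdots dx_{k-1}=\kappa\int_\alpha^\beta f(t)M(t)\,dt.\qedhere
\]
\end{proof}

\begin{remark}
In \cite[Thm.~C]{GU}, the hypotheses on $h$ are printed with the interval $[\alpha n,\beta n]$. We read this as $[\alpha,\beta]$, which is the domain of $f$ and the interval that the proof there requires. Infinite intervals are also allowed there, but the bound is then infinite unless $f=0$. The assumption $\beta-\alpha\geq1/n$ made there is unnecessary.
\end{remark}

\section{Examples and applications}\label{Section:Examples}

\begin{example}
For three generators, the error in Theorem~\ref{Theorem:A} is at most $2n+1$. The bound in \cite{GU} is $2^{23/2}n\approx2896n$.
\end{example}

\begin{example}
The matrix $A=\big[\begin{smallmatrix}2&1&1&2\\2&3&5&8\end{smallmatrix}\big]$ appears in \cite[Sec.~6]{GU} as a case in which $T_A$ fails to approximate $t_A$. Here $A\Z^4$ consists of the pairs $(\ell,n)$ with $\ell\equiv n\pmod2$, so $c=2$. For such pairs with $n\geq1$, Theorem~\ref{Theorem:B} gives $|t_A(\ell,n)-2T_A(\ell,n)|\leq2n+1$. For all other pairs, $t_A(\ell,n)=0$.
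\end{example}

\begin{example}
Counting the lines in \eqref{eq:Lines} more carefully answers the question in \cite[Sec.~7]{GU} about the dependence on $k$, up to a factor of $2$. If $K\subset[0,n)^d$, then at most $n^{d-1}$ lines occur, and the induction gives the error bound $dn^{d-1}$.

The sets $K$ in Theorems~\ref{Theorem:A} and \ref{Theorem:B} lie in the simplex $\{\vec u\geq\vec0:\vec1\cdot\vec u\leq n\}$. Their slices $K_t$ with $t>0$ therefore lie in $[0,n)^{d-1}$, and the only additional lines pass through the $d-1$ points $n\vec e_i$ with $i<d$. The error is thus at most
\[
(n^{d-1}+d-1)+(d-1)n^{d-1}\leq(2d-1)n^{d-1}.
\]
Consequently, $E_1(k)$ may be replaced by $2k-3$ and $E_2(k)$ by $2k-5$. On the other hand, if $\vec n=\vec1$, $n=1$, $\alpha=-\infty$, and $\beta=\infty$, then the left side of \eqref{eq:A} is $k-1/(k-1)!$. So the best constant $E_1(k)$ lies between $k-1$ and $2k-3$.
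\end{example}

\section{Further research}\label{Section:Further}

Our bounds make no use of the sizes of the generators, and in \eqref{eq:Slices} we discarded a factor $1/q$. Keeping this information should give better estimates for particular semigroups. In another direction, Lemma~\ref{Lemma:Count} applies to every coset of a finite-index subgroup of $\Z^d$. It may therefore be useful for the weighted versions of the modular equidistribution results in \cite{III} that are requested in \cite{GU}.

\end{document}
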